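\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\rr}{{\langle r \rangle}}

\begin{document}

\title{Chains of words and the Veronese construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short combinatorial proof of the theorem of Kubitzke and Murai on $h$- and $g$-polynomials of Veronese subalgebras of Cohen-Macaulay algebras. The $h$-polynomial counts the chains of an explicit poset of words, and the $g$-polynomial counts the short chains that satisfy a ballot condition. The proof uses neither Lefschetz properties nor Gr\"obner bases. We also include a brief proof of their two Lefschetz theorems.
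\end{abstract}

\maketitle

\section{Introduction}

Let $A=\bigoplus_{i\geq 0}A_i$ be a standard graded commutative algebra of Krull dimension $d$ over a field $K$. Keeping only the degrees divisible by an integer $r\geq 1$ gives its {\em $r$\textsuperscript{th} Veronese subalgebra} $A^\rr=\bigoplus_{i\geq 0}A_{ir}$. For Cohen-Macaulay $A$ and large $r$, Kubitzke and Murai \cite{KM} showed that the $h$- and $g$-polynomials of $A^\rr$ count the faces of simplicial complexes. In this paper, we prove their theorem by writing such complexes down.

We begin with the terminology. The {\em $h$-polynomial} $h_A(t)=\sum_i h_it^i$ is defined by
\[
\Hilb(A,t)=\sum_{i\geq 0}(\dim_K A_i)t^i=\frac{h_A(t)}{(1-t)^d}.
\]
If it has degree $e$, then the {\em $g$-polynomial} of $A$ is
\[
g_A(t)=h_0+\sum_{1\leq i\leq e/2}(h_i-h_{i-1})t^i.
\]
A polynomial is {\em unimodal} if its coefficients first weakly increase and then weakly decrease. The {\em $f$-polynomial} of a simplicial complex $\Delta$ is $\sum_{F\in\Delta}t^{|F|}$, and $\Delta$ is {\em flag} if its minimal non-faces have at most two elements. For example, the chains of a finite poset form a flag complex.

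Brenti and Welker \cite{BW} and Beck and Stapledon \cite{BS} studied the passage from $h_A(t)$ to $h_{A^\rr}(t)$. When $h_A(t)$ has non-negative coefficients, they found that $h_{A^\rr}(t)$ is real-rooted, and hence unimodal, for large $r$. Jochemko \cite{Jo} later proved by interlacing that $r\geq\deg h_A(t)$ is enough. Under the same non-negativity assumption, Kubitzke and Welker \cite{KW} showed by an analysis of recursions that $g_{A^\rr}(t)$ is an $f$-polynomial for $r\geq\max\{d,\deg h_A(t)\}$. Our subject is the main result of \cite{KM}, which is Theorem 1.3 there.

\begin{theorem}[Kubitzke-Murai]\label{main}
Suppose that $A$ is Cohen-Macaulay. For $r\geq 1$, put $s=\lfloor\frac{(r-1)d}{r}\rfloor$ and write $h_{A^\rr}(t)=\sum_i h_i^\rr t^i$.
\begin{itemize}
\item[(i)] For $r\geq\frac12(\deg h_A(t)+1)$, some flag simplicial complex has $f$-polynomial $h_{A^\rr}(t)$.
\item[(ii)] For $r\geq\deg h_A(t)$, the polynomial $h_{A^\rr}(t)$ is unimodal, and some simplicial complex has $f$-polynomial $g_{A^\rr}(t)$.
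\item[(iii)] For every $r$, we have $h_i^\rr\leq h_{s-i}^\rr$ whenever $0\leq i\leq\frac s2$.
\end{itemize}
\end{theorem}

The proof in \cite{KM}, which is the only proof of the whole statement that we know of, draws on several substantial results: the strong Lefschetz property of monomial complete intersections \cite{St,Wa}, the Cohen-Macaulayness of Veronese subalgebras, a reduction to stable ideals, the structure of such ideals, and the Gr\"obner bases of Eisenbud, Reeves and Totaro \cite{ERT}. We need none of them. Our only algebraic input is that $h_A(t)$ is the Hilbert series of a standard graded algebra. The rest is a poset (Lemma \ref{poset}) and a polynomial identity (Lemma \ref{ballot}). The argument also extends the theorem to arbitrary non-negative $h$-polynomials of degree at most $r$ (Remark \ref{general}).

Both lemmas have precedents. Cutting a sorted word into blocks of length $r$ is how standard monomials are formed in \cite{ERT}, and the observation that an $r$\textsuperscript{th} power then lies in two adjacent blocks appears in \cite[Lemma 3.2]{KM}. The identity is an iteration of the Clebsch-Gordan rule, as in the symmetric chain decomposition of \cite{BTK}. Essentially the same count was obtained by Jonsson Kling, Lundqvist, Mohammadi and Orth \cite[Section 3]{JLMO} by reflecting lattice paths. What we add is that the blocks form a poset, which can be built from the numbers $h_i$ alone, and that the identity singles out a subcomplex of its complex of chains.

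On the way to Theorem \ref{main}, Kubitzke and Murai proved two Lefschetz theorems of independent interest \cite[Theorems 1.1 and 1.2]{KM}. Let $R$ be a standard graded Artinian algebra with top degree $\lambda$. It is {\em $k$-Lefschetz} if some $w\in R_1$ makes $w^{k-2i}:R_i\to R_{k-i}$ injective for all $0\leq i<\frac k2$, and {\em almost strong Lefschetz} if it is $(\lambda-1)$-Lefschetz. It is {\em weak Lefschetz} if some $w\in R_1$ makes each map $w:R_i\to R_{i+1}$ injective or surjective. It is {\em almost weak Lefschetz} if, for some $w$ and $p$, these maps are injective for $i<p$ and surjective for $i>p$.

\begin{theorem}[Kubitzke-Murai]\label{lefschetz}
In the setting of Theorem \ref{main}, suppose that $K$ has characteristic $0$. Let $\theta_1,\dots,\theta_d$ be a linear system of parameters for $A$, let $e=\deg h_A(t)$, and let $R=A^\rr/(\theta_1^r,\dots,\theta_d^r)A^\rr$.
\begin{itemize}
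\item[(i)] $R$ is $s$-Lefschetz.
\item[(ii)] For $r\geq e$, it is almost strong Lefschetz and almost weak Lefschetz.
\item[(iii)] It is weak Lefschetz if $d$ is even and $r\geq\max\{d,2e-d\}$, and also if $d$ is odd and $e\leq\frac d2\leq r$.
\end{itemize}
\end{theorem}

Section \ref{sec:words} contains the complete proof of Theorem \ref{main}. Theorem \ref{lefschetz} is not needed for it, but we prove it in Section \ref{sec:lefschetz} for completeness. That section condenses known arguments from \cite{KM} and from Reid, Roberts and Roitman \cite{RRR}.

\section{Words and $h$-vectors}\label{sec:words}

This section is devoted to Theorem \ref{main}. We keep its notation and set
\[
h(t)=h_A(t),\quad e=\deg h(t),\quad \lambda=\deg h_{A^\rr}(t),\quad N=(r-1)d,
\]
and $[r]=1+t+\cdots+t^{r-1}$. Note that $sr\leq N<(s+1)r$.

After extending $K$, we may choose a linear system of parameters for $A$. As $A$ is Cohen-Macaulay, the quotient $\bar A$ by these parameters has Hilbert series $h(t)$, see \cite[Remark 4.1.11]{BH}. Since $\bar A_r\otimes\bar A_j$ maps onto $\bar A_{r+j}$, we get
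\begin{equation}\label{eq:input}
h_0=1,\qquad h_j\geq 0,\qquad h_{r+j}\leq h_rh_j\qquad(j\geq 1).
\end{equation}
Following \cite[Lemma 3.2]{BS}, write $\Hilb(A,t)=h(t)[r]^d/(1-t^r)^d$ and keep the exponents divisible by $r$. This shows that
\begin{equation}\label{eq:coeff}
h_i^\rr\ \text{ is the coefficient of $t^{ir}$ in }\ h(t)[r]^d.
\end{equation}
In particular $\lambda r\leq N+e$, so that
\begin{equation}\label{eq:degree}
(\lambda-1)r\leq N\qquad\text{if } r\geq e.
\end{equation}

We now interpret the two factors in \eqref{eq:coeff} by words. A {\em tail} is a word
\[
v=1^{a_1}2^{a_2}\cdots d^{a_d}\qquad(0\leq a_k<r),
\]
that is, a weakly increasing word in the numbers $1,\dots,d$ without $r$ equal consecutive letters. Tails are counted by $[r]^d$ according to their length $|v|$. Deleting letters from a tail leaves a tail.

When $e<2r$, we also define {\em heads}. They are words in an infinite alphabet that contains no numbers. For $0\leq j\leq r$, choose any $h_j$ words of length $j$ as heads. In particular, the empty word is a head. For $0<j<r$, there are $h_rh_j$ words consisting of a head of length $r$ followed by a head of length $j$. By \eqref{eq:input}, we can choose $h_{r+j}$ of them as the heads of length $r+j$. Thus heads are counted by $h(t)$.

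A word is {\em admissible} if it is a head followed by a tail. There are finitely many admissible words, and by \eqref{eq:coeff} exactly $h_k^\rr$ of them have length $kr$.

\begin{lemma}\label{poset}
Suppose that $e<2r$. Let $P$ be the set of admissible words of length $r$, and write $b\prec b'$ if $bb'$ is admissible. Then $\prec$ is a strict partial order on $P$, and concatenation is a bijection from the chains $b_1\prec\cdots\prec b_k$ to the admissible words of length $kr$.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_k$, with $k\geq 2$, be words of length $r$, which we call blocks.

(a) {\em If $b_1\cdots b_k$ is admissible, then it remains so when a block is deleted.}
Its head has length less than $2r$, so it equals $u_1u_2$, where $u_i$ is the part lying in $b_i$. By construction $u_1$ and $u_2$ are heads. The deletion leaves one of the heads $u_1$, $u_2$, $u_1u_2$, followed by what remains of the tail.

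(b) {\em If every $b_ib_{i+1}$ is admissible, then so is $b_1\cdots b_k$.}
Let $u$ be the head of $b_1b_2$ and write $b_1\cdots b_k=uv$. Since $|u|<2r$, the word $v$ begins with a number. Any $r+1$ or fewer consecutive letters lie in some $b_ib_{i+1}$. Hence a number in $v$ can be followed only by a number at least as large, and $v$ does not have $r$ equal consecutive letters. So $v$ is a tail.

If $b\prec b'\prec b''$, then $bb'b''$ is admissible by (b), and $b\prec b''$ by (a). If $b\prec b$, then (b) makes all powers of $b$ admissible, which contradicts finiteness. Thus $\prec$ is a strict partial order. A chain concatenates to an admissible word by (b), and the blocks of an admissible word form a chain in $P$ by (a).
\end{proof}

To treat differences of the numbers $h_i^\rr$, we impose a ballot condition. Here $r\geq 1$ is arbitrary. For an integer $q\geq 1$, call the tail $1^{a_1}\cdots d^{a_d}$ {\em $q$-low} if
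\[
2(a_1+\cdots+a_{k-1})+a_k<q+(k-1)(r-1)\qquad\text{for } 1\leq k\leq d.
\]
The empty tail is $q$-low, and deleting letters from a $q$-low tail leaves a $q$-low tail.

\begin{lemma}\label{ballot}
Every $q$-low tail $v$ satisfies $2|v|<N+q$, and
\[
(1-t^q)[r]^d=\sum_{v\ q\text{-low}}\big(t^{|v|}-t^{N+q-|v|}\big).
\]
\end{lemma}

\begin{proof}
Both claims are clear for $d=0$. We pass from $d$ to $d+1$, which replaces $N$ by $N'=N+r-1$. Let $v$ be a $q$-low tail in $1,\dots,d$, and put $m=N+q-2|v|\geq 1$. Appending $a$ copies of the letter $d+1$ gives a $q$-low tail $v'$ exactly when $0\leq a<\min\{m,r\}$. In that case $2a<m+r-1$, that is, $2|v'|<N'+q$. Moreover,
\[
\frac{(1-t^m)(1-t^r)}{1-t}=\sum_{0\leq a<\min\{m,r\}}\big(t^a-t^{m+r-1-a}\big),
\]
because both sides are symmetric in $m$ and $r$, and both equal $[r]-t^m[r]$ when $r\leq m$. Multiplying by $t^{|v|}$ gives
\[
\big(t^{|v|}-t^{N+q-|v|}\big)[r]=\sum_{v'}\big(t^{|v'|}-t^{N'+q-|v'|}\big).
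\]
Summing over $v$ completes the induction.
\end{proof}

Let $L_q(t)=\sum t^{|v|}$, where $v$ runs over the $q$-low tails.

\begin{lemma}\label{differences}
Let $0\leq i<j$ and $q=(j-i)r$.
\begin{itemize}
\item[(i)] If $(i+j)r\leq N$, then $h_j^\rr-h_i^\rr$ is the coefficient of $t^{jr}$ in $h(t)L_q(t)$. In particular, $h_i^\rr\leq h_j^\rr$.
\item[(ii)] If $(i+j)r\geq N+2e$, then $h_i^\rr\geq h_j^\rr$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:coeff} and Lemma \ref{ballot}, $h_j^\rr-h_i^\rr$ is the coefficient of $t^{jr}$ in
\[
h(t)(1-t^q)[r]^d=h(t)L_q(t)-h(t)\,t^{N+q}L_q(1/t).
\]
Both products on the right have non-negative coefficients. The exponents in the first are smaller than $\frac{N+q}2+e$, and those in the second are larger than $\frac{N+q}2$. Since $2jr=(i+j)r+q$, the second product does not contribute in case (i), and the first does not contribute in case (ii).
\end{proof}

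\noindent{\sf Proof of Theorem \ref{main}:}
The hypothesis of (i) says that $e<2r$. By Lemma \ref{poset}, the chains of $P$ then form a flag complex with $f$-polynomial $h_{A^\rr}(t)$.

Part (iii) is trivial for $i=\frac s2$. For $i<\frac s2$, it is Lemma \ref{differences} (i) with $j=s-i$.

For (ii), let $r\geq e$ and put $p=\lceil\frac s2\rceil$. From $sr\leq N<(s+1)r$ we obtain
\begin{equation}\label{eq:peak}
(2i+1)r\leq N\ \text{ for } i<p,\qquad (2i+1)r\geq N+2e\ \text{ for } i>p.
\end{equation}
So Lemma \ref{differences} gives $h_0^\rr\leq\cdots\leq h_p^\rr$ and $h_{p+1}^\rr\geq h_{p+2}^\rr\geq\cdots$. Hence $h_{A^\rr}(t)$ is unimodal.

Since $e\leq r<2r$, the poset $P$ is defined. Let $\Gamma$ be the set of chains of $P$ that have at most $\frac\lambda2$ elements and whose concatenation has an $r$-low tail. Passing to a subchain only deletes letters from the tail, so $\Gamma$ is a simplicial complex. Let $1\leq j\leq\frac\lambda2$. By Lemma \ref{poset}, the number of $j$-element faces of $\Gamma$ is the coefficient of $t^{jr}$ in $h(t)L_r(t)$. As $(2j-1)r\leq N$ by \eqref{eq:degree}, Lemma \ref{differences} (i) shows that this coefficient is $h_j^\rr-h_{j-1}^\rr$. Thus $\Gamma$ has $f$-polynomial $g_{A^\rr}(t)$.
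\qed

\begin{example}
Let $A=K[x_1,x_2,x_3]$ and $r=3$. The only head is the empty word, and
\[
P=\{112,\ 113,\ 122,\ 123,\ 133,\ 223,\ 233\}.
\]
The only relation is $112\prec233$, so $h_{A^\rr}(t)=1+7t+t^2$. Every element except $112$ is $3$-low, in agreement with $g_{A^\rr}(t)=1+6t$.
\end{example}

\begin{remark}\label{general}
The algebra $A$ entered the proof only through \eqref{eq:input}, and the last inequality there is automatic when $r\geq e$. So all conclusions of Theorem \ref{main} hold for the numbers defined by \eqref{eq:coeff} whenever $h(t)\in\ZZ_{\geq0}[t]$, $h(0)=1$ and $r\geq\deg h(t)$. Moreover, since $sr\leq N$, one may replace $\lambda$ by $s+1$ in the definition of $\Gamma$. For $r\geq d\geq1$ we have $s+1=d$, so this also proves \cite[Theorem 1.1 (i)]{KW}.
\end{remark}

\section{The Lefschetz theorems}\label{sec:lefschetz}

In this section, $K$ has characteristic $0$ and we turn to Theorem \ref{lefschetz}. Let $B=K[x_1,\dots,x_d]/(x_1^r,\dots,x_d^r)$ and $\ell=x_1+\cdots+x_d$, and put $B_a=0$ for $a<0$. The next lemma is due to Stanley \cite{St} and Watanabe \cite{Wa}. The idea of proving it by differentiation is from \cite{RRR}.

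\begin{lemma}\label{ci}
For integers $a<b$, the map $\ell^{b-a}:B_a\to B_b$ is injective when $a+b\leq N$, and surjective when $a+b\geq N$.
\end{lemma}

\begin{proof}
The case $d=0$ is trivial, so let $d\geq1$. Suppose that a form $f$ of degree $a$ represents a non-zero element of the kernel. Then $F=\ell^{b-a}f$ lies in $(x_1^r,\dots,x_d^r)$, and $f$ contains a monomial $x^\alpha$ with all $\alpha_k<r$. Apply the partial derivative $\partial^\alpha$ to $f=\ell^{a-b}F$. The left side becomes a non-zero constant. By the Leibniz rule, the right side becomes a $K$-linear combination of the terms $\ell^{|\beta|-b}\partial^\beta F$ with $\beta\leq\alpha$. Each $\partial^\beta F$ lies in the monomial ideal $J=(x_1^{r-\alpha_1},\dots,x_d^{r-\alpha_d})$, so multiplying by $\ell^b$ gives $\ell^b\in J$. Every monomial of degree $b$ occurs in $\ell^b$, and hence lies in $J$. But $\prod_k x_k^{r-1-\alpha_k}$ has degree $N-a$ and is not in $J$. Therefore $a+b>N$, which proves the first claim.

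The monomial basis shows that the pairings $B_c\times B_{N-c}\to B_N\cong K$ are perfect. Under them, the transpose of our map is $\ell^{b-a}:B_{N-b}\to B_{N-a}$. By the first claim, it is injective when $a+b\geq N$.
\end{proof}

\noindent{\sf Proof of Theorem \ref{lefschetz}:}
We use the decomposition of \cite[Section 2]{KM}. Being Cohen-Macaulay, $A$ is a graded free module over the polynomial ring $K[\theta_1,\dots,\theta_d]$, with $h_c$ basis elements of degree $c$. Hence
\[
R_i\cong\bigoplus_{c=0}^e(B_{ir-c})^{\oplus h_c},
\]
and $w=(\theta_1+\cdots+\theta_d)^r\in R_1$ acts on each summand as $\ell^r$. By \eqref{eq:coeff}, the top degree of $R$ is $\lambda$. By Lemma \ref{ci}, for $i<j$ the map $w^{j-i}:R_i\to R_j$ is
\begin{equation}\label{eq:rank}
\text{injective if }(i+j)r\leq N,\qquad\text{surjective if }(i+j)r\geq N+2e.
\end{equation}
Thus $R$ is $k$-Lefschetz whenever $kr\leq N$. This gives (i) and, by \eqref{eq:degree}, the first half of (ii). The second half follows from \eqref{eq:peak} and \eqref{eq:rank}.

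Finally, by \eqref{eq:rank}, $R$ is weak Lefschetz as soon as the interval $[N,N+2e]$ lies weakly between two consecutive odd multiples of $r$. Under the hypotheses of (iii), it lies in $[(d-1)r,(d+1)r]$ for even $d$, and in $[(d-2)r,dr]$ for odd $d$.
\qed

\begin{remark}
The definition of almost weak Lefschetz in \cite{KM} also asks for $1\leq p<\lambda$, which presupposes $\lambda\geq2$. In that case our $p=\lceil\frac s2\rceil$ qualifies, because $s\leq\lambda\leq s+1$ by \eqref{eq:coeff} and \eqref{eq:degree}. Likewise, \cite{KM} places the peak of a unimodal polynomial at a positive index, which presupposes $\lambda\geq1$. This can then be done, since $h_1^\rr=|P|\geq1=h_0^\rr$.
\end{remark}

\end{document}
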